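\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Global dynamics of a logistic equation with distributed delay]{Global dynamics of the logistic equation with uniformly distributed delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic behaviour of every positive solution of
\[
\frac{d}{dt}x(t)=rx(t)\left(1-\int_{0}^{1}x(t-s)ds\right)
\]
for every $r>0$. If $r\le\frac{\pi^2}{2}$, the equilibrium $x=1$ is globally asymptotically stable. If $r>\frac{\pi^2}{2}$, the solution of period two found by Nakata is orbitally exponentially stable and attracts an open and dense set of initial functions. Every other solution tends to the equilibrium or to one of finitely many explicit unstable periodic orbits. We also decide which of these orbits are joined by heteroclinic solutions, and show that the global attractor is the closure of the unstable set of the equilibrium. The main tool is a Lyapunov functional whose derivative vanishes precisely along the solutions of period two.
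\end{abstract}

\maketitle

\section{Introduction}

The Hutchinson--Wright equation
\begin{equation}
\frac{d}{dt}x(t)=rx(t)\left(1-x(t-1)\right)\label{eq:hut}
\end{equation}
is the source of several well-known problems on global dynamics. Wright \cite{Wright} conjectured that $x=1$ attracts all positive solutions up to the first Hopf bifurcation, and Jones \cite{Jones} that there is a unique slowly oscillating periodic orbit beyond it. The proofs were completed, with computer assistance, by van den Berg and Jaquette \cite{BJ} and by Jaquette \cite{Jaquette}. A more general conjecture describes the global attractor as the union of the equilibrium, finitely many periodic orbits and connections between them, see \cite{Krisztin} and Section 4 of \cite{LR}. Much of the theory for \eqref{eq:hut} depends on an integer-valued Lyapunov function which counts sign changes \cite{MP}.

We consider these problems for the logistic equation with uniformly distributed delay
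\begin{equation}
\frac{d}{dt}x(t)=rx(t)\left(1-\int_{0}^{1}x(t-s)ds\right),\qquad r>0,\label{eq:dde}
\end{equation}
which is a limit of an epidemic model with temporary immunity. Nakata \cite{N1} adapted the method of Kaplan and Yorke \cite{KY} to prove that, for $r>\frac{\pi^2}{2}$, the equation \eqref{eq:dde} has a solution of period two for which $x(t)x(t-1)$ is constant. He expressed it by Jacobi elliptic functions, and left its uniqueness and stability open. In \cite{N2} he extended the construction to other nonlinearities and observed that a rescaling of time gives solutions of period $\frac{2}{2n+1}$. For further results on the existence and bifurcation of symmetric periodic solutions with distributed delay, see \cite{Kennedy,HL} and the references there. To our knowledge, it has remained unknown whether \eqref{eq:dde} has periodic solutions without this symmetry, and whether Nakata's solution is stable away from the Hopf bifurcation.

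Let $K(k)$ and $E(k)$ be the complete elliptic integrals with modulus $k\in[0,1)$, and put
\[
G(k)=2E(k)-(1-k^2)K(k),\qquad L(k)=2K(k)G(k).
\]
By Lemma 6 of \cite{N1} and its proof, $G'=(1-k^2)K'$, where the prime denotes $d/dk$, and $L$ increases strictly from $\frac{\pi^2}{2}$ to $\infty$. Set $r_n=\frac12(2n+1)^2\pi^2$, and let $N$ be the number of integers $n\ge0$ with $r_n<r$. For $0\le n<N$ define $k_n\in(0,1)$ by $(2n+1)^2L(k_n)=r$, and let
\begin{equation}
p_n(t)=\frac{K(k_n)}{G(k_n)}\bigl(\dn(\beta_nt,k_n)+k_n\cn(\beta_nt,k_n)\bigr)^2,\qquad\beta_n=2(2n+1)K(k_n).\label{eq:pn}
\end{equation}
Thus $p_0$ is the solution of \cite{N1}, and the others are the rescaled solutions of \cite{N2}. It is convenient to write $p_N\equiv1$. As in \cite{N1}, initial functions are taken from
\[
X=\{\phi\in C:\phi(0)>0\},\qquad C=C([-1,0],\R).
\]
For $0\le n\le N$ let $\Gamma_n\subset X$ be the orbit of $p_n$, and let $S_n$ be the set of $\phi\in X$ whose orbit tends to $\Gamma_n$. Our main result is the following.

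\begin{thm}\label{thm:main}
Let $r>0$.
\begin{enumerate}
\item[(i)] The nonconstant positive periodic solutions of \eqref{eq:dde}, of any period, are exactly the translates of $p_0,\dots,p_{N-1}$. The minimal period of $p_n$, $n<N$, is $\frac{2}{2n+1}$.
\item[(ii)] For every solution $x$ with initial function in $X$ there are $n\le N$ and $\tau\in\R$ such that $x(t)-p_n(t+\tau)\to0$ as $t\to\infty$.
\item[(iii)] For $n<N$ the orbit $\Gamma_n$ is hyperbolic and has exactly $2n$ Floquet multipliers outside the unit circle, counted with multiplicity.
\item[(iv)] For $n\le N$ the set $S_n$ is a $C^1$ submanifold of $X$ of codimension $2n$.
\end{enumerate}
If $r\le\frac{\pi^2}{2}$, then $x=1$ is globally asymptotically stable in $X$. If $r>\frac{\pi^2}{2}$, then $p_0$ is orbitally exponentially stable, and its basin $S_0$ is open and dense in $X$.
\end{thm}

In particular, there is exactly one nonconstant positive periodic orbit if and only if $\frac{\pi^2}{2}<r\le\frac{9\pi^2}{2}$, and there is exactly one stable periodic orbit for every $r>\frac{\pi^2}{2}$.

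We call a solution \emph{complete} if it is defined on $\R$ and $0<\inf x\le\sup x<\infty$. Write $x_t(\theta)=x(t+\theta)$, $\theta\in[-1,0]$. Let $\cA$ be the set of segments of complete solutions. The unstable set $W_n$ of $\Gamma_n$ consists of the segments of those complete solutions for which $x_t\to\Gamma_n$ as $t\to-\infty$.

\begin{thm}\label{thm:attr}
Let $r>0$. The set $\cA$ is compact, attracts every compact subset of $X$, and equals $W_0\cup\dots\cup W_N$. A nonperiodic complete solution leading from $\Gamma_m$ to $\Gamma_n$ exists if and only if $m>n$. Moreover,
\[
\overline{W_m}=W_0\cup\dots\cup W_m,\qquad0\le m\le N.
\]
In particular, $\cA$ is the closure of the unstable set of the equilibrium $x=1$.
\end{thm}

The rest of the paper is arranged as follows. Section 2 contains a priori bounds and recalls the solutions of period two. In Section 3 we introduce the Lyapunov functional and obtain the convergence of all solutions. In Section 4 the Floquet multipliers are counted by means of the second variation of this functional. The proof of Theorem \ref{thm:main} is completed in Section 5, and Theorem \ref{thm:attr} is proved in Section 6.

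\section{Preliminary}

Throughout, a bar over a function denotes the delay by one, $\bar f(t)=f(t-1)$. For a solution $x$ we put $y(t)=\int_{t-1}^tx(s)ds-1$, so that
\begin{equation}
x'=-rxy,\qquad y'=x-\bar x.\label{eq:sys}
\end{equation}
Let $\phi\in X$. As long as the solution exists, it is positive for $t\ge0$ and satisfies $x'\le r(1+\|\phi\|)x$. Hence it exists for all $t\geq 0$, and $\Phi_t\phi=x_t$ defines a continuous semiflow on $X$. Each map $\Phi_t$ is smooth \cite{DGVW,HV}.

\begin{lem}\label{lem:bound}
Let $x^j$ be solutions whose initial functions lie in a compact subset of $X$, and let $t_j\to\infty$. Then a subsequence of $x^j(t_j+\cdot)$ converges locally uniformly to a complete solution. Every complete solution satisfies $e^{-re^r}\le x\le e^r$. Consequently $\cA$ is compact and attracts the compact subsets of $X$.
\end{lem}

\begin{proof}
For $t\ge1$ we have $x'\le rx$. So for $t\ge2$ and $s\in[0,1]$ we get $x(t-s)\ge e^{-r}x(t)$, and therefore
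\[
x'\le rx(1-e^{-r}x),\qquad t\ge2.
\]
Thus $x\le R:=\max\{e^r,\max_{[0,2]}x\}$ on $[0,\infty)$. Now $x'\ge-rRx$ for $t\ge1$, and the same reasoning gives
\[
x'\ge rx(1-e^{rR}x),\qquad t\ge2.
\]
Hence $x\ge\min\{x(2),e^{-rR}\}$ on $[2,\infty)$. These bounds are uniform for initial functions in a compact set. For a complete solution the two differential inequalities hold on $\R$. The first forces $x\le e^r$, and then the second, with $R=e^r$, forces $x\ge e^{-re^r}$. The assertions follow from the Arzel\`a--Ascoli theorem.
\end{proof}

The characteristic equation at $x=1$ is $\lambda+r\int_0^1e^{-\lambda s}ds=0$. We use the following facts from Proposition 2 of \cite{N1} and its proof, where \cite{OC} is also cited. For small $r$ all roots have negative real part. Roots on the imaginary axis occur only for $r=r_n$. They are $\pm i(2n+1)\pi$, they are simple, and they satisfy $\operatorname{Re}\lambda'(r_n)>0$. Hence exactly $2N$ roots have positive real part.

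The next proposition is essentially contained in \cite{N1,N2}. We include the proof in the form that we need.

\begin{prop}\label{prop:two}
The positive solutions on $\R$ with $y+\bar y\equiv0$ are exactly the translates of $p_0,\dots,p_N$. For $n<N$ the solution $p_n$ has minimal period $\frac{2}{2n+1}$.
\end{prop}

\begin{proof}
Let $y+\bar y\equiv0$. By \eqref{eq:sys}, $x\bar x$ is a constant $c$. So $x$ has period $2$, and its mean value is $1$, since $y+\bar y=\int_{t-2}^tx\,ds-2$. Suppose that $x\not\equiv1$, and translate time so that $x$ takes its maximum $a$ at $t=0$. Then $b=c/a<a$ is the minimum of $x$, and
\begin{equation}
x'=-rxy,\qquad y'=x-\frac cx,\qquad x(0)=a,\quad y(0)=0.\label{eq:ode}
\end{equation}
Define $\beta>0$ and $k\in(0,1)$ by $a=\frac{\beta^2}{2r}(1+k)^2$ and $b=\frac{\beta^2}{2r}(1-k)^2$. Using $(\dn+k\cn)'=-k\sn\cdot(\dn+k\cn)$ and $\dn^2-k^2\cn^2=1-k^2$, one checks that the solution of \eqref{eq:ode} is
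\begin{equation}
x(t)=\frac{\beta^2}{2r}\bigl(\dn(\beta t,k)+k\cn(\beta t,k)\bigr)^2,\qquad y(t)=\frac{2\beta k}{r}\sn(\beta t,k).\label{eq:ell}
\end{equation}
Its minimal period is $4K/\beta$. The relation $\bar y=-y$ means that $\beta=2(2n+1)K$ for an integer $n\ge0$. The function $(\dn+k\cn)^2=2\dn^2-(1-k^2)+2k\cn\dn$ has mean value $G/K$. So $x$ has mean value $1$ if and only if $\frac{\beta^2}{2r}=\frac KG$, that is, $r=(2n+1)^2L(k)$. Hence $n<N$ and $x=p_n$.

Conversely, for $k=k_n$ and $\beta=\beta_n$ the functions \eqref{eq:ell} satisfy $\bar x=c/x$ and $\bar y=-y$, and thus \eqref{eq:sys}. Since $x$ is even, with period $2$ and mean value $1$, we have $\int_{-1}^0x\,ds-1=0=y(0)$. Therefore $y(t)=\int_{t-1}^tx\,ds-1$ for all $t$, and $x$ solves \eqref{eq:dde}.
\end{proof}

For later use, let $p=p_n$ with $n<N$, and write $k=k_n$ and $\rho=K/G$. Then
\[
a=p(0)=\rho(1+k)^2,\qquad b=p(-1)=\rho(1-k)^2.
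\]
With $c=ab$ and $\sigma=a+b$, the system \eqref{eq:ode} gives
\begin{equation}
p\bar p=c,\qquad p+\bar p+\frac r2y^2=\sigma,\qquad\int_{-1}^0p\,dt=\int_{-1}^0\bar p\,dt=1.\label{eq:cons}
\end{equation}
Since $G-(1-k^2)K=2k^2\int_0^{\pi/2}(1-k^2\sin^2\theta)^{-1/2}\cos^2\theta\,d\theta$, we have
\begin{equation}
\sqrt c=(1-k^2)\rho<1\qquad(0<k<1).\label{eq:c1}
\end{equation}

\section{Lyapunov functional}

For a solution with initial function $\phi\in X$ and for $t\ge1$, define
\begin{equation}
V(t)=\bigl(x(t)+x(t-1)\bigr)y(t)+\frac r6y(t)^3+\int_{t-1}^t\left(\frac r2x(s)y(s)^2-x(s)^2\right)ds.\label{eq:V}
\end{equation}
Put $\cV(\phi)=V(1)$. Then $\cV$ is continuous on $X$, and $\cV(\Phi_t\phi)=V(t+1)$.

\begin{prop}\label{prop:V}
For $t>1$,
\begin{equation}
\frac{d}{dt}V(t)=-\frac r2\,\bar x\,(y+\bar y)^2=-\frac r2\,x(t-1)\left(\int_{t-2}^tx(s)ds-2\right)^2.\label{eq:dV}
\end{equation}
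\end{prop}

\begin{proof}
By \eqref{eq:sys}, the derivatives of the three terms of \eqref{eq:V} are
\[
-rxy^2-r\bar x\bar yy+x^2-\bar x^2,\qquad\frac r2xy^2-\frac r2\bar xy^2,\qquad\frac r2xy^2-\frac r2\bar x\bar y^2-x^2+\bar x^2.
\]
Their sum is $-\frac r2\bar x(y^2+2y\bar y+\bar y^2)$.
\end{proof}

Suppose that $V$ is constant on a left half-line along a complete solution. Then $\int_{t-2}^tx\,ds=2$ there, so $x(t)=x(t-2)$ on that half-line, and hence on $\R$ by uniqueness. By Proposition \ref{prop:two}, the solution lies on one of the orbits $\Gamma_n$. Conversely, $\cV$ has a constant value $\ell_n$ on $\Gamma_n$.

\begin{lem}\label{lem:level}
One has $\ell_0<\ell_1<\dots<\ell_N=-1$.
\end{lem}

\begin{proof}
Clearly $\ell_N=-1$. Let $p=p_n$, $n<N$, and let $A$ and $B$ be the mean values of $p^2$ and $\frac r2py^2$. The first two terms of \eqref{eq:V} change sign under a shift by one, so $\ell_n=B-A$. Averaging $(py)'=-rpy^2+p^2-c$ gives $A=2B+c$. Multiplying the second identity of \eqref{eq:cons} by $p$ and averaging gives $A+c+B=\sigma$. Hence
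\[
-3\ell_n=\sigma+c=2(1+k^2)\rho+(1-k^2)^2\rho^2,\qquad k=k_n.
\]
The right-hand side equals $3$ at $k=0$ and increases with $\rho$. By \eqref{eq:c1}, its partial derivative $4k\rho(1-(1-k^2)\rho)$ with respect to $k$ is positive, and so is $\rho'=K'\cdot(G-(1-k^2)K)/G^2$. Thus it is a strictly increasing function of $k$. Since $k_0>\dots>k_{N-1}>0$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:conv}
One has $X=S_0\cup\dots\cup S_N$ and $\cA=W_0\cup\dots\cup W_N$. A complete solution which lies on none of the orbits $\Gamma_j$ leads from some $\Gamma_m$ to some $\Gamma_n$ with $m>n$. Each set $X_n:=S_0\cup\dots\cup S_n$ is open.
\end{prop}

\begin{proof}
We use LaSalle's argument. By Lemma \ref{lem:bound}, the $\omega$-limit set of $\phi\in X$ is nonempty, compact and connected, and is a union of orbits of complete solutions. By \eqref{eq:dV}, $\cV$ is constant on it. So it lies in the union of the disjoint compact sets $\Gamma_j$, and hence in one of them. The same holds for the $\alpha$-limit set of a complete solution. If this solution lies on no $\Gamma_j$, then $V$ is not constant, so $\ell_m>\ell_n$ and $m>n$. Finally $X_N=X$, and for $n<N$,
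\begin{equation}
X_n=\bigcup_{t\ge0}\{\phi\in X:\cV(\Phi_t\phi)<\ell\}\qquad\text{for every }\ell\in(\ell_n,\ell_{n+1}].\label{eq:Xn}
\end{equation}
This is an increasing union of open sets.
\end{proof}

Propositions \ref{prop:two} and \ref{prop:conv} prove Theorem \ref{thm:main}(i). Next we show that an orbit cannot leave $\Gamma_n$ and return close to it.

\begin{lem}\label{lem:exc}
For each neighbourhood $U$ of $\Gamma_n$ there is an open neighbourhood $U'$ of $\Gamma_n$ such that, if $\phi\in U'$ and $\Phi_T\phi\in U'$, then $\Phi_t\phi\in U$ for $0\le t\le T$.
\end{lem}

\begin{proof}
Choose $\delta>0$ so that the closed $\delta$-neighbourhood of $\Gamma_n$ lies in $U$ and meets no other $\Gamma_j$. If the lemma fails, there are $\phi_j$ and $0<t_j<T_j$ such that $\phi_j$ and $\Phi_{T_j}\phi_j$ tend to $\Gamma_n$, and $t_j$ is the first time at which $\dist(\Phi_t\phi_j,\Gamma_n)=\delta$. By continuous dependence, $t_j\to\infty$. Lemma \ref{lem:bound} yields a complete solution with $\dist(x_t,\Gamma_n)\le\delta$ for $t\le0$, with equality at $t=0$. Its $\alpha$-limit set is $\Gamma_n$, so $\cV(x_t)\le\ell_n$ for all $t$. On the other hand, $\cV(x_0)\ge\lim\cV(\Phi_{T_j}\phi_j)=\ell_n$. Thus $V$ is constant on a left half-line, and $x_0$ lies on some $\Gamma_j$. This contradicts $\dist(x_0,\Gamma_n)=\delta$.
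\end{proof}

In particular, the forward orbits of points of $S_n\cap U'$ stay in $U$. So do the backward orbits which tend to $\Gamma_n$ and end in $U'$. A finite covering then shows that $\Gamma_n$ attracts each compact subset of $S_n$ uniformly. If $r\le\frac{\pi^2}{2}$, then $N=0$ and $S_0=X$, so we have proved that $x=1$ is globally asymptotically stable.

\section{Floquet multipliers}

Fix $n<N$ and write $p=p_n$, with $y$ as in \eqref{eq:ell}. The substitution $x=p(1+v)$ gives the variational equation
\begin{equation}
v'=-r\eta,\qquad\eta(t)=\int_{t-1}^t\xi(s)ds,\qquad\xi=pv.\label{eq:var}
\end{equation}
It has the periodic solution $v=y=-p'/(rp)$. Let $M$ be the time-$2$ map of \eqref{eq:var}. It is compact on $C$ and bounded from $C$ to $C^1=C^1([-1,0],\R)$. It is the $(2n+1)$-th power of the monodromy operator for the minimal period, so it suffices to locate the eigenvalues of $M$.

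On $C^1$ we consider the symmetric bilinear form
\[
Q(v,w)=\int_{-1}^0\left(\frac{p}{2r}v'w'-p^2vw\right)dt+\frac12\bigl(B(v)I(w)+B(w)I(v)\bigr),
\]
where
\[
B(v)=av(0)+bv(-1),\qquad I(v)=\int_{-1}^0pv\,dt,
\]
and write $Q(v)=Q(v,v)$. This form arises as the second variation of \eqref{eq:V}, but its properties will be verified directly. Put
\[
\cL v=-\frac{(pv')'}{2rp}-pv.
\]
If $v$ is of class $C^2$, integration by parts gives
\begin{equation}
Q(v,w)=\frac1{2r}\bigl[pv'w\bigr]_{-1}^0+\frac12B(w)I(v)+\int_{-1}^0pw\left(\cL v+\frac12B(v)\right)dt.\label{eq:parts}
\end{equation}
The index of $Q$ is the largest dimension of a subspace on which $Q$ is negative definite. Its kernel is the set of $v$ with $Q(v,\cdot)=0$.

\begin{lem}\label{lem:index}
The form $Q$ has index $2n$ and kernel $\R y$.
\end{lem}

\begin{proof}
From $py'=p^2-c$ we get $\cL y=0$. By \eqref{eq:ell}, $y$ vanishes at $-1$ and $0$ and has exactly $2n$ zeros in between. By Sturm's oscillation theorem, the Dirichlet problem for $\cL$ on $[-1,0]$ has exactly $2n$ negative eigenvalues, followed by the simple eigenvalue $0$. Hence, on
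\[
C^1_0=\{w\in C^1:w(0)=w(-1)=0\},
\]
the form $Q$ has index $2n$ and kernel $\R y$. It remains to find a $Q$-orthogonal complement of $C_0^1$ on which $Q$ is positive definite.

Let $g(t)=\int_0^t\bar p\,ds$ and
\[
w_1(t)=2-rty(t),\qquad w_2(t)=2\bar p(t)-rg(t)y(t).
\]
For a smooth function $f$ one has $\cL(fy)=-\frac1rf'y'-\frac{(pf')'y}{2rp}$. Using \eqref{eq:cons}, we find
\[
\cL1=-p,\qquad\cL(ty)=\frac{\sigma-2p}{r},\qquad\cL\bar p=-\frac12\bar py'-c,\qquad\cL(gy)=-\frac1r\bar py'.
\]
Thus $\cL w_1=-\sigma$ and $\cL w_2=-2c$. The boundary values are
\[
w_1(0)=w_1(-1)=2,\qquad w_2(0)=2b,\quad w_2(-1)=2a.
\]
Since $a\ne b$, the span of $w_1$ and $w_2$ is a complement of $C_0^1$. Also $B(w_1)=2\sigma$ and $B(w_2)=4c$, so the integral in \eqref{eq:parts} vanishes for $v=w_1$ and $v=w_2$. From $y'(-1)=b-a$ and $g(-1)=-1$ we obtain $w_i'(0)=0$ and $w_i'(-1)=r(b-a)$ for $i=1,2$, and
\[
I(w_1)=\int_{-1}^0(2p+tp')dt=1+b,\qquad I(w_2)=\int_{-1}^0(2c+gp')dt=c+b.
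\]
Therefore \eqref{eq:parts} gives
\begin{align*}
2Q(w_1,w)&=a(1+b)w(0)+b(1+a)w(-1),\\
2Q(w_2,w)&=c(1+a)w(0)+c(1+b)w(-1).
\end{align*}
So $w_1$ and $w_2$ are $Q$-orthogonal to $C_0^1$, and
\[
\bigl(Q(w_i,w_j)\bigr)_{i,j}=\begin{pmatrix}\sigma+2c&c(\sigma+2)\\c(\sigma+2)&c(\sigma+2c)\end{pmatrix}.
\]
The determinant is $c(1-c)(\sigma^2-4c)=c(1-c)(a-b)^2$, which is positive by \eqref{eq:c1}. Hence the matrix is positive definite.
\end{proof}

\begin{lem}\label{lem:QM}
For $v\in C^1$ one has $Q(Mv)\le Q(v)$, with equality only if $v\in\R y$.
\end{lem}

\begin{proof}
Extend $v$ to the solution of \eqref{eq:var}, and set
\[
J(t)=(\xi+\bar\xi)\eta+\frac r2y\eta^2+\int_{t-1}^t\left(\frac p{2r}v'^2-\xi^2\right)ds,\qquad t\ge0.
\]
Then $J$ is continuous, $J(0)=Q(v)$ and $J(2)=Q(Mv)$. For $t>0$, $t\ne1$, we have
\begin{equation}
\xi'=-ry\xi-rp\eta,\qquad\bar\xi'=ry\bar\xi+\bar p\bar v',\qquad\eta'=\xi-\bar\xi.\label{eq:xi}
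\end{equation}
The derivatives of the three terms of $J$ are therefore
\begin{gather*}
-ry\eta(\xi-\bar\xi)-rp\eta^2+\bar p\bar v'\eta+\xi^2-\bar\xi^2,\\
\frac r2(p-\bar p)\eta^2+ry\eta(\xi-\bar\xi),\qquad\frac r2p\eta^2-\frac{\bar p}{2r}\bar v'^2-\xi^2+\bar\xi^2.
\end{gather*}
Adding them, we get $J'=-\frac{\bar p}{2r}(\bar v'-r\eta)^2\le0$.

Suppose that $Q(Mv)=Q(v)$. Then $\eta+\bar\eta=0$ on $[1,2]$. Differentiation gives $\xi(t)=\xi(t-2)$ on $[1,2]$, that is, $Mv=v$. So $v$ extends to a smooth solution on $\R$ of period $2$, and the constant $\eta+\bar\eta=\int_{t-2}^t\xi\,ds$ is zero. Thus $\bar v'=r\eta$, and \eqref{eq:xi} shows that $\xi+\bar\xi+ry\eta$ is constant. Its value at $t=0$ is $B(v)$. Hence
\[
\cL v=\frac{(p\eta)'}{2p}-\xi=-\frac12(\xi+\bar\xi+ry\eta)=-\frac12B(v).
\]
Moreover $v'(0)=-rI(v)$ and $v'(-1)=rI(v)$, so the first two terms of \eqref{eq:parts} cancel. Thus $v$ lies in the kernel of $Q$, which is $\R y$.
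\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $Mv=\mu v$ with $|\mu|=1$ and a complex-valued $v\ne0$. Then $v$ is of class $C^1$. The Hermitian form $Q(\operatorname{Re}v)+Q(\operatorname{Im}v)$ takes the same value at $v$ and at $Mv$. By Lemma \ref{lem:QM}, $\operatorname{Re}v$ and $\operatorname{Im}v$ are multiples of $y$, and $\mu=1$. If $Mv=v+y$ for a real $v$, then $v\in C^1$ and $Q(Mv)=Q(v)$, because $y$ is in the kernel of $Q$. So $v\in\R y$ and $Mv=v$, which is impossible. Thus $1$ is an algebraically simple eigenvalue and the only one on the unit circle.

Write $C=E^u\oplus\R y\oplus E^s$ for the spectral decomposition of $M$, where the finite-dimensional space $E^u\subset C^1$ belongs to the eigenvalues of modulus greater than one. For $0\ne v\in E^u$, Lemma \ref{lem:QM} gives
\[
Q(v)<Q(M^{-1}v)\le\lim_{j\to\infty}Q(M^{-j}v)=0.
\]
For $v\in E^s\cap C^1$ and $\gamma\in\R$ we have $M^jv\to0$ in $C^1$, so that
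\[
Q(v+\gamma y)=Q(v)\ge\lim_{j\to\infty}Q(M^jv)=0.
\]
Hence $Q$ is negative definite on $E^u$ and nonnegative on a complement of $E^u$ in $C^1$. So $\dim E^u$ is the index of $Q$, which is $2n$.
\end{proof}

\section{Stable sets}

If $N=0$, Theorems \ref{thm:main} and \ref{thm:attr} already follow from Lemma \ref{lem:bound} and Section 3. From now on let $N\ge1$.

Every $q\in\Gamma_n$ is a fixed point of $\Phi_2$. Let $E^u_q$ be the spectral subspace of $D\Phi_2(q)$ for $|\mu|>1$. It has dimension $2n$, also when $n=N$. Let $E_q^s$ be the spectral subspace for $|\mu|<1$ if $n<N$, and for $|\mu|\le1$ if $n=N$. Then $q+u+s$, with $q\in\Gamma_n$ and small $u\in E_q^u$, $s\in E_q^s$, gives tubular coordinates around $\Gamma_n$.

We use the stable manifold theorem in the following form, see Chapter 10 of \cite{HV} and \cite{BLZ}. Suppose that $\Gamma_n$ is hyperbolic, and fix a small neighbourhood of it. Near $\Gamma_n$, the points whose forward orbit stays in this neighbourhood form a $C^1$ graph $u=g^u(q,s)$, and the points having a backward orbit in it form a $C^1$ graph $s=g^s(q,u)$. The functions $g^u$, $g^s$ and their first derivatives vanish on $\Gamma_n$, and these orbits approach $\Gamma_n$ exponentially.

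\begin{lem}\label{lem:chart}
For $0\le n\le N$ there are $C^1$ tubular coordinates $(q,u,s)$ on a neighbourhood of $\Gamma_n$ in which $S_n=\{u=0\}$ and $W_n=\{s=0\}$.
\end{lem}

\begin{proof}
If $\Gamma_n$ is hyperbolic, then by Lemma \ref{lem:exc} the sets $S_n$ and $W_n$ coincide near $\Gamma_n$ with the two graphs. We take $u-g^u(q,s)$ and $s-g^s(q,u)$ as new coordinates.

The remaining case is $n=N$ and $r=r_N$. Here we use the local centre, centre-stable and centre-unstable manifolds and the Hopf bifurcation theorem (Chapters 10, 11 of \cite{HV} and VIII--X of \cite{DGVW}). The periodic solutions bifurcating at $r_N$ are given by \eqref{eq:pn} with $n=N$ and a small modulus $k$. They have the form $1+2k\cos((2N+1)\pi t)+O(k^2)$ and belong to the parameter value
\[
(2N+1)^2L(k)=r_N\left(1+\tfrac12k^2+O(k^4)\right).
\]
Since $\operatorname{Re}\lambda'(r_N)>0$, the first Lyapunov coefficient is negative. So at $r=r_N$ the equilibrium is asymptotically stable on its centre manifold.

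A backward orbit in a small closed ball around $1$ lies on the finite-dimensional centre-unstable manifold. By the reduction principle on that manifold, it therefore lies on the strong unstable manifold. By Lemma \ref{lem:exc}, $W_N$ coincides near $1$ with the strong unstable manifold, and $S_N$ is contained near $1$ in the centre-stable manifold. Conversely, orbits starting on the centre-stable manifold close enough to $1$ stay in the ball. Otherwise, a limit at the first exit times, as in Lemma \ref{lem:exc}, would give a nonconstant backward orbit in the ball lying on both the centre-stable and the strong unstable manifold, and these meet only at $1$. By Proposition \ref{prop:conv}, orbits staying in the ball tend to $1$. Thus $S_N$ and $W_N$ are again $C^1$ graphs tangent to $E^s_1$ and $E^u_1$, and we conclude as before.
\end{proof}

\begin{lem}\label{lem:dense}
For every $\phi\in X$ the operator $D\Phi_1(\phi)$ has dense range in $C$.
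\end{lem}

\begin{proof}
The linearization along the solution $x$ is $\xi'=-ry\xi-rx\eta$, with $\eta(t)=\int_{t-1}^t\xi\,ds$. On $[0,1]$, where $x>0$, it reads $(\xi/x)'=-r\eta$. Let $f\in C^2([0,1],\R)$ satisfy
\[
f'(1)=-r\int_0^1xf\,dt,\qquad f''(1)=r\bigl(x(0)f(0)-x(1)f(1)\bigr).
\]
Such functions are dense in $C([0,1],\R)$, since no nontrivial linear combination of the two defining functionals is continuous in the supremum norm. For $t\in[0,1]$ put
\[
\xi(t)=x(t)f(t),\qquad\xi(t-1)=x(t)f(t)+\frac1rf''(t).
\]
The second condition on $f$ makes $\xi$ continuous at $0$. We have $\eta'=-f''/r$, and the first condition gives $\eta=-f'/r$. So $\xi$ is a solution, and the function $\theta\mapsto(xf)(1+\theta)$ belongs to the range.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\phi\in S_n$. For $n=N$ assertion (ii) is clear. For $n<N$ the distance of $\Phi_{2j}\phi$ from $\Gamma_n$ decays exponentially. As $\Phi_2$ is Lipschitz continuous near $\Gamma_n$ and fixes each of its points, $\|\Phi_{2j+2}\phi-\Phi_{2j}\phi\|$ also decays exponentially. So $\Phi_{2j}\phi$ converges to a point of $\Gamma_n$. With Proposition \ref{prop:conv} this proves (ii).

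Choose an integer $j$ such that $\Phi_j\phi$ lies in the neighbourhood of Lemma \ref{lem:chart}. Near $\phi$ the set $S_n$ is the zero set of $u\circ\Phi_j$, where $u$ is locally a $C^1$ submersion into $\R^{2n}$. By Lemma \ref{lem:dense}, $D\Phi_j(\phi)$ has dense range, so $D(u\circ\Phi_j)(\phi)$ is onto. The implicit function theorem gives (iv).

In particular, $S_1,\dots,S_N$ are nowhere dense, so the open set $S_0$ is dense. By (iii), all nontrivial multipliers of $\Gamma_0$ lie inside the unit circle, which implies orbital exponential stability.
\end{proof}

\section{Connecting orbits}

For equations with one discrete delay, connections between Morse sets were obtained by topological methods by Fiedler and Mallet-Paret \cite{FMP} and by McCord and Mischaikow \cite{MM}. As in \cite{MM}, we combine boundary maps with the cohomology class of the phase along a periodic orbit. We apply this idea directly to the filtration $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_N=X$ by positively invariant open sets. We use singular homology with coefficients in $\Z_2$, and refer to \cite{Spanier} for the standard facts.

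For a given $n$ let $U=\{\|u\|<\varepsilon,\ \|s\|<\varepsilon\}$ in the coordinates of Lemma \ref{lem:chart}. We take $\varepsilon$ so small that $\overline U$ lies in $X_n$ and in the coordinate neighbourhood, and
\begin{equation}
\cV>\tfrac12(\ell_{n-1}+\ell_n)\quad\text{on }\overline U,\qquad\text{if }n\ge1.\label{eq:U}
\end{equation}

\begin{lem}\label{lem:hom}
Inclusion induces an isomorphism $H_*(U,U\setminus S_n)\to H_*(X_n,X_{n-1})$.
\end{lem}

\begin{proof}
Let $Y=U\cup X_{n-1}$. By excision, $H_*(U,U\setminus S_n)=H_*(Y,X_{n-1})$. By Lemma \ref{lem:exc} there is a smaller neighbourhood $U'$ of the same form such that $\Phi_tU'\subset Y$ for all $t\ge0$. Every orbit in $X_n$ enters the open set $U'\cup X_{n-1}$. Hence each compact subset of $X_n$ is mapped into $Y$ by $\Phi_t$ for all large $t$. As a self-map of $(X_n,X_{n-1})$, $\Phi_t$ is homotopic to the identity. This proves surjectivity.

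The inclusion $(U',U'\setminus S_n)\subset(U,U\setminus S_n)$ is a homotopy equivalence. So every class in $H_*(Y,X_{n-1})$ is represented by a relative cycle $z$ in $U'$, and $z$ is homologous to $\Phi_tz$ in $(Y,X_{n-1})$. If $z$ bounds in $(X_n,X_{n-1})$, then $\Phi_tz$ bounds in $(Y,X_{n-1})$ for large $t$. This proves injectivity.
\end{proof}

Let $D=U\cap\{s=0\}$, an open disc bundle of rank $2n$ over $\Gamma_n$. The projection $P(q,u,s)=(q,u,0)$ is a homotopy equivalence from $(U,U\setminus S_n)$ to $(D,D\setminus\Gamma_n)$. So the Thom isomorphism gives
\begin{equation}
H_j(X_n,X_{n-1})\cong H_{j-2n}(\Gamma_n).\label{eq:thom}
\end{equation}
There is one nonzero class $e_n$ in degree $2n$, represented by a disc in a fibre of $D$. For $n<N$ there is also one nonzero class $f_n$ in degree $2n+1$. The groups in all other degrees vanish. For $n<N$ let $\vartheta$ be the generator of $H^1(U)\cong H^1(\Gamma_n)$. The Thom isomorphism commutes with the cap product by $\vartheta$, so
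\begin{equation}
f_n\frown\vartheta=e_n\qquad\text{in }H_*(U,U\setminus S_n).\label{eq:cap}
\end{equation}
We say that a set $W\subset X$ \emph{carries} a class of $H_*(X_n,X_{n-1})$ if the class lies in the image of $H_*(W\cap X_n,W\cap X_{n-1})$.

\begin{lem}\label{lem:carry}
The set $W_m$ carries $f_n$ for every $n<m$.
\end{lem}

\begin{proof}
The set $W=W_m$ is positively invariant, and it carries $e_m$ by Lemma \ref{lem:chart}. The lemma follows by descending induction from two claims.

First, if $W$ carries $e_n$ with $n\ge1$, then it carries $f_{n-1}$. To see this, consider the exact sequence
\[
H_{2n}(X_n,X_{n-1})\xrightarrow{\ \partial\ }H_{2n-1}(X_{n-1},X_{n-2})\longrightarrow H_{2n-1}(X_n,X_{n-2}).
\]
By \eqref{eq:thom}, $H_j(X,X_n)=0$ for $j\le2n+1$, so the last group is $H_{2n-1}(X,X_{n-2})$. The set $X$ is convex. Hence this group is $H_1(X)=0$ if $n=1$. If $n\ge2$ it is $H_{2n-2}(X_{n-2})$, which vanishes because, by \eqref{eq:thom}, $X_{n-2}$ has no homology above degree $2n-3$. So $\partial$ is onto, and $\partial e_n=f_{n-1}$. The claim follows from the naturality of $\partial$.

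Second, if $W$ carries $f_n$, then it carries $e_n$. Apply $\Phi_t$, with $t$ large, to a relative cycle in $W$ representing $f_n$. We get a representative in $W\cap(U\cup X_{n-1})$. By excision in $W$, the class $f_n$ is the image of some $\zeta\in H_{2n+1}(W\cap U,(W\cap U)\setminus S_n)$. By \eqref{eq:cap} and naturality, $e_n$ is the image of $\zeta\frown(\vartheta|_{W\cap U})$.
\end{proof}

\begin{lem}\label{lem:closure}
If a positively invariant set $W$ carries $f_n$, then $W\cap S_n\ne\emptyset$ and $W_n\subset\overline W$.
\end{lem}

\begin{proof}
If $W$ missed $S_n$, then $H_*(W\cap X_n,W\cap X_{n-1})$ would vanish. This proves the first assertion.

Let $z$ be a relative cycle representing $f_n$, with compact support $\Sigma\subset W\cap X_n$, and put $\Sigma_t=\Phi_t\Sigma\subset W$. The chain $\partial z$ has compact support in $X_{n-1}$. By \eqref{eq:Xn} and \eqref{eq:U}, the support of $\Phi_t\partial z$ misses $U$ for large $t$. We claim that
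\begin{equation}
\sup\{\|s\|:(q,u,s)\in\Sigma_t\cap U\}\to0\qquad\text{as }t\to\infty.\label{eq:flat}
\end{equation}
Indeed, let $t_j\to\infty$ and $\psi_j\in\Sigma_{t_j}\cap U$. By Lemma \ref{lem:bound}, a subsequence converges to a segment $\psi\in\overline U$ of a complete solution. By \eqref{eq:Xn} and the compactness of $\Sigma$, we have $\cV\le\frac12(\ell_n+\ell_{n+1})$ along this solution. In view of \eqref{eq:U}, its $\alpha$-limit set can only be $\Gamma_n$. So $\psi\in W_n$, and the $s$-coordinate of $\psi$ is zero. This proves \eqref{eq:flat}.

Let $D'=\{\|u\|\le\varepsilon/2,\ s=0\}$, a compact connected subset of the $(2n+1)$-dimensional manifold $D$. By \eqref{eq:flat}, the set $Z_t=\Sigma_t\cap P^{-1}(D')$ is a compact subset of $U$ for large $t$. The chain $\Phi_tz$ defines a class in
\[
H_{2n+1}(\Sigma_t,\Sigma_t\setminus Z_t)\cong H_{2n+1}\bigl(\Sigma_t\cap U,(\Sigma_t\cap U)\setminus Z_t\bigr),
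\]
and $P$ maps it to a class in $H_{2n+1}(D,D\setminus D')$. This class is nonzero, since its image in $H_{2n+1}(D,D\setminus\Gamma_n)$ corresponds to $f_n$. As $D'$ is connected, its image in $H_{2n+1}(D,D\setminus\{\psi\})$ is nonzero for every $\psi\in D'$. Hence $D'\subset P(\Sigma_t\cap U)$ for all large $t$, and \eqref{eq:flat} gives $D'\subset\overline W$. Finally, $\overline W$ is positively invariant and $W_n=\bigcup_{t\ge0}\Phi_tD'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attr}]
The first sentence of the theorem and the necessity of $m>n$ are contained in Lemma \ref{lem:bound} and Proposition \ref{prop:conv}. If $m>n$, Lemmas \ref{lem:carry} and \ref{lem:closure} give $W_m\cap S_n\ne\emptyset$, which is the required connection, and $W_n\subset\overline{W_m}$. Conversely, by the bounds in Lemma \ref{lem:bound} and the Arzel\`a--Ascoli theorem, every point of $\overline{W_m}$ lies on a complete solution along which $\cV\le\ell_m$. By Lemma \ref{lem:level} it belongs to $W_n$ for some $n\le m$.
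\end{proof}

\section{Discussion}

In \cite{N1} the relations $x(t)x(t-1)=\mathrm{const}$ and $\int_0^2x(t-s)ds=2$ come from the assumption that the period is two. The identity \eqref{eq:dV} shows that every positive solution satisfies them in the limit. Theorem \ref{thm:main} thus answers the questions of uniqueness and stability raised there, and explains the numerical observation that the solution of period two attracts many solutions. The situation resembles that of the Levin--Nohel equation with a linear kernel \cite{LN}, where a Lyapunov functional also leads to periodic solutions of an ordinary differential equation. That functional requires a convex kernel vanishing at the maximal delay, and does not apply to \eqref{eq:dde}.

Two questions are not settled here. We have not shown that the stable and unstable manifolds of the orbits $\Gamma_n$ intersect transversally. Also, the epidemic model of \cite{N1} contains an additional instantaneous term $-\alpha x(t)$ inside the parentheses of \eqref{eq:dde}. This term destroys the cancellation in Proposition \ref{prop:V}, and we do not know a substitute for \eqref{eq:V} when $\alpha>0$.

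\end{document}
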